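\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[The conjecture of Ram\'{\i}rez Alfons\'{\i}n and Ska{\l}ba]
{A short proof of the conjecture of Ram\'{\i}rez Alfons\'{\i}n and Ska{\l}ba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime integers $1<c<d$, put $g_{c,d}=cd-c-d$. Ram\'{\i}rez Alfons\'{\i}n
and Ska{\l}ba conjectured, and Ding, Zhai and Zhao proved, that the proportion of
the primes up to $g_{c,d}$ of the form $cx+dy$ $(x,y\in\mathbb{Z}_{\ge0})$ tends
to $1/2$ as $c\to\infty$. We deduce this by a short elementary argument from
Weyl's criterion and the prime number theorem without error term. The circle
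method, Vinogradov's estimate and the Siegel--Walfisz theorem are not needed, and
all sizes of $d$ are treated at once.
\end{abstract}
\maketitle

\section{Introduction}

Given coprime integers $1<c<d$, call an integer \emph{representable} if it equals
$cx+dy$ for some $x,y\in\mathbb{Z}_{\ge0}$. By classical work of Sylvester
\cite{Sylvester}, the last integer that fails to be representable is
$g_{c,d}=cd-c-d$, and the representable integers make up half of
$\{0,1,\dots,g_{c,d}\}$. These facts are the starting point of the diophantine
Frobenius problem, which is surveyed in \cite{RA}.

Ram\'{\i}rez Alfons\'{\i}n and Ska{\l}ba \cite{RS} asked whether the primes split
in the same way. Write $\pi(t)$ for the prime counting function and $\pi_{c,d}$
for the number of representable primes $p\le g_{c,d}$. They obtained a lower
bound for $\pi_{c,d}$ of order $g_{c,d}/(\log g_{c,d})^{2+\varepsilon}$, and
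conjectured that $\pi_{c,d}/\pi(g_{c,d})\to1/2$ as $c\to\infty$. Ding \cite{Ding}
proved this for almost all pairs, and Ding, Zhai and Zhao \cite{DZZ} proved it in
full. Extensions and related results can be found in \cite{CZ,DK,HZ}.

The proof in \cite{DZZ} has two halves. When $c\ge(\log g_{c,d})^{43}$, it uses
the circle method, with Vinogradov's estimate for exponential sums over primes, an
$L^1$ bound for the generating function of $cx+dy$, and the prime number theorem
with the classical error term. For smaller $c$ it uses the Siegel--Walfisz
theorem.

The purpose of this note is to give a single argument for all pairs, in which the
deepest input is the prime number theorem in its plain asymptotic form. It uses
no sieve, no Dirichlet characters and no result on primes in arithmetic
progressions.

\begin{theorem}[Ding, Zhai and Zhao]\label{thm1}
Uniformly in the integers $d>c$ coprime to $c$,
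$$\pi_{c,d}\sim\frac12\pi(g_{c,d})\qquad(c\to\infty).$$
\end{theorem}

As in \cite{DZZ}, it is convenient to count with the von Mangoldt function
$\Lambda$. Put
$$\psi_{c,d}=\sum_{\substack{n\le g_{c,d}\\ n\text{ representable}}}\Lambda(n),
\qquad
\psi(t;q,m)=\sum_{\substack{n\le t\\ n\equiv m\ (\mathrm{mod}\ q)}}\Lambda(n).$$
The two remaining results of that paper come out of the same argument.

\begin{theorem}\label{thm2}
Uniformly in the integers $d>c$ coprime to $c$,
$$\psi_{c,d}\sim\frac{g_{c,d}}2\qquad(c\to\infty).$$
\end{theorem}

\begin{corollary}\label{cor1}
With the same uniformity,
$$\sum_{\substack{1\le y\le c\\ (y,c)=1}}\psi(dy;c,dy)\sim\frac{g_{c,d}}2
\qquad(c\to\infty).$$
\end{corollary}

We begin by sorting the integers modulo $c$, as is done in \cite{RS,Ding} and,
for small $c$, in \cite{DZZ}. Weyl's criterion then reduces the problem to
exponential sums over primes at rational points $a/q$, where \emph{any} saving
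that grows with $q$ is enough. The bound we prove for these sums is much weaker
than known ones, such as those obtained by combining Vinogradov's estimate with
the Siegel--Walfisz theorem, or the log-free bounds of \cite{Ramare,Srivastav} in
their ranges. Its merit is that it has a very short proof.

Three ideas in that proof are borrowed. Lemma \ref{lem1} is a form of Daboussi's
theorem \cite{Daboussi} for the M\"obius function, and we prove it by K\'atai's
method \cite{Katai}, which rests on Tur\'an's variance estimate \cite{Turan}. We
cut the convolution $\Lambda=\mu*\log$ near its end, much as in the classical
deduction of the prime number theorem from $\sum_{n\le t}\mu(n)=o(t)$. We also
set aside the multiples of $q$, as Helfgott \cite{Helfgott} does in his treatment
of type I sums. The step that makes these suffice is the observation that the
terms set aside need no direct estimate: they do not depend on $a$, so an average
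over $a$ removes them. We make no attempt at an error term, whereas the proof in
\cite{DZZ} gives $O(g_{c,d}/c+g_{c,d}/\log g_{c,d})$ in Theorem \ref{thm2}.

\section{Outline of the proof: an application of Weyl's criterion}

Write $g=g_{c,d}$, $N=cd$ and $e(t)=e^{2\pi it}$. Let $\{t\}$ be the fractional
part of $t$ and $\|t\|$ its distance from $\mathbb{Z}$. The letters $p,p'$ denote
primes, $\mu$ and $\varphi$ are the functions of M\"obius and Euler, and the
constants implied by $O$, $\ll$ and $\gg$ are absolute. We quote two theorems.

\smallskip
\noindent\emph{The prime number theorem} (see \cite{MV}). As $t\to\infty$, each of
$\psi(t)=\sum_{n\le t}\Lambda(n)$, $\vartheta(t)=\sum_{p\le t}\log p$ and
$\pi(t)\log t$ is asymptotic to $t$.

\smallskip
\noindent\emph{Weyl's criterion} (\cite{Weyl}, in its usual form for measures).
If $\nu_1,\nu_2,\dots$ are probability measures on $[0,1)$ and
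$\int e(hu)\,d\nu_i(u)\to0$ for each integer $h\ge1$, then
$\nu_i(\{u:u\le s\})\to s$ for each $s\in[0,1]$.

\smallskip
\noindent We also use the elementary bounds $\varphi(q)\gg q^{1/2}$ and
$\sum_{p\le z}1/p\gg\log\log z$ $(z\ge3)$, and the bound for a geometric series
\begin{equation}\label{eq2-1}
\sum_{1\le m\le Y}e(m\theta)\ll\min\{Y,\|\theta\|^{-1}\}.
\end{equation}

Choose $\bar d$ with $d\bar d\equiv1\pmod c$ and put $u_n=\{\bar dn/c\}$. A
positive integer $n$ is representable exactly when some $y\ge0$ satisfies
$dy\equiv n\pmod c$ and $dy\le n$. The least $y\ge0$ satisfying the congruence is
$cu_n$. Hence
\begin{equation}\label{eq2-2}
n\text{ is representable}\iff u_n\le n/N.
\end{equation}
In other words, the point $(n/N,u_n)$ must lie on or below the diagonal of the
unit square. We shall show that these points, weighted by $\Lambda(n)$, spread
evenly over the square. The constant $1/2$ is then the area of a triangle.

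The sums that enter Weyl's criterion have the form
$$S(a)=\sum_{n\le X}\Lambda(n)e(an/q).$$
Until the end of Section 4 we assume that $q$ exceeds a large absolute constant,
and that
\begin{equation}\label{eq2-3}
(a,q)=1,\qquad X\ge q^{5/3},\qquad K=\log\log q.
\end{equation}
Since $\Lambda(n)=\sum_{km=n}\mu(k)\log m$, we have
\begin{equation}\label{eq2-4}
S(a)=\sum_{km\le X}\mu(k)(\log m)e(akm/q)=S_0+S_1(a)+S_2(a),
\end{equation}
where the three parts contain the following terms:
$$S_0:\ k\le X/K,\ q\mid k;\qquad S_1(a):\ k>X/K;\qquad
S_2(a):\ k\le X/K,\ q\nmid k.$$
In $S_0$ every exponential equals $1$, so $S_0$ is independent of $a$.

Section 3 shows that $S_1(a)$ and $S_2(a)$ are small. Section 4 removes $S_0$ by
averaging over $a$, and Section 5 derives the results stated in the introduction.

\section{Estimates of the oscillating terms}

\begin{proposition}\label{prop1}
Under \eqref{eq2-3}, we have $S(a)=S_0+O(XK^{-1/3})$.
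\end{proposition}

The first lemma below will handle $S_1(a)$, and the second handles $S_2(a)$.

\begin{lemma}\label{lem1}
If $r$ is a sufficiently large integer, $(b,r)=1$ and $Y\ge r^{3/2}$, then
$$M:=\sum_{n\le Y}\mu(n)e(bn/r)\ll\frac{Y}{\sqrt{\log\log r}}.$$
\end{lemma}

\begin{proof}
In this proof $p$ and $p'$ are restricted to the primes up to $r^{1/4}$, so there
are at most $r^{1/2}$ pairs $p,p'$. Put $w(n)=\sum_{p\mid n}1$ and
$L=\sum_p1/p\gg\log\log r$. The sum
$$\sum_{n\le Y}\Big(\mathbf 1_{p\mid n}-\frac1p\Big)
\Big(\mathbf 1_{p'\mid n}-\frac1{p'}\Big)$$
is at most $Y/p$ when $p=p'$, and is $O(1)$ otherwise. Summing over $p,p'$ gives
$$\sum_{n\le Y}(w(n)-L)^2\le YL+O(r^{1/2})\ll YL.$$
By the Cauchy--Schwarz inequality, therefore,
\begin{align*}
LM&=\sum_{n\le Y}w(n)\mu(n)e(bn/r)+O(Y\sqrt L)\\
&=-\sum_{m\le Y}\mu(m)\sum_{p\le Y/m}e(bpm/r)+O(Y\sqrt L).
\end{align*}
In the second line we wrote $n=pm$ and used $\mu(pm)=-\mu(m)$. This can fail only
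when $p\mid m$, that is, for at most $\sum_pY/p^2\le Y$ pairs $p,m$.

By Cauchy--Schwarz again, the squared modulus of the last double sum is at most
$$Y\sum_{m\le Y}\Big|\sum_{p\le Y/m}e(bpm/r)\Big|^2
=Y\sum_{p,p'}\ \sum_{m\le Y/\max\{p,p'\}}e\Big(\frac{b(p-p')m}{r}\Big).$$
If $p=p'$, the innermost sum is at most $Y/p$. If $p\ne p'$, then
$r\nmid b(p-p')$, and it is $O(r)$ by \eqref{eq2-1}. The whole expression is thus
$\ll Y(YL+r^{3/2})\ll Y^2L$. Hence $LM\ll Y\sqrt L$, as required.
\end{proof}

\begin{lemma}\label{lem2}
Under \eqref{eq2-3}, we have $S_2(a)\ll XK^{-2/3}$.
\end{lemma}

\begin{proof}
For $Y\ge1$ and $\theta\notin\mathbb{Z}$, partial summation and \eqref{eq2-1} give
$$\sum_{m\le Y}(\log m)e(m\theta)\ll(\log Y)\min\{Y,\|\theta\|^{-1}\}
\ll Y^{1/3}\|\theta\|^{-3/4},$$
because the minimum is at most $Y^{1/4}\|\theta\|^{-3/4}$. Thus
$$S_2(a)\ll\sum_{\substack{k\le X/K\\ q\nmid k}}
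\Big(\frac Xk\Big)^{1/3}\Big\|\frac{ak}q\Big\|^{-3/4}.$$
Split the range of $k$ into blocks $jq<k<(j+1)q$ with $j\ge0$. On each block $ak$
takes every nonzero value modulo $q$ at most once, so the sum of
$\|ak/q\|^{-3/4}$ over the block is at most
$2\sum_{1\le\ell\le q/2}(q/\ell)^{3/4}\ll q$. Since $k\ge\max\{1,jq\}$ there,
$$S_2(a)\ll qX^{1/3}+q\sum_{1\le j\le X/(Kq)}\Big(\frac X{jq}\Big)^{1/3}
\ll qX^{1/3}+XK^{-2/3}.$$
Finally, $qX^{1/3}\le Xq^{-1/9}\ll XK^{-2/3}$ by \eqref{eq2-3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
In view of \eqref{eq2-4} and Lemma \ref{lem2}, we need only bound
$$S_1(a)=\sum_{m<K}\log m\sum_{X/K<k\le X/m}\mu(k)e(amk/q).$$
For $m<K$, write $am/q=b/r$ in lowest terms. Then $q^{1/2}\le q/K\le r\le q$, so
$r$ is large, $\log\log r\gg K$, and $X/K\ge q^{3/2}\ge r^{3/2}$. Lemma
\ref{lem1}, applied with $Y=X/m$ and with $Y=X/K$, now yields
\[
S_1(a)\ll\frac X{\sqrt K}\sum_{m<K}\frac{\log m}m
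\ll\frac{X(\log K)^2}{\sqrt K}\ll XK^{-1/3}.\qedhere
\]
\end{proof}

\section{Calculation of the average over numerators}

Proposition \ref{prop1} says that $S(a)$ hardly varies with $a$. A bound for its
mean value therefore gives a bound for every value.

\begin{proposition}\label{prop2}
If $q$ is sufficiently large, $(a,q)=1$ and $X\ge q^{5/3}$, then
$$\sum_{n\le X}\Lambda(n)e(an/q)\ll\frac X{(\log\log q)^{1/3}}.$$
\end{proposition}

\begin{proof}
Let $b$ run over the reduced residues modulo $q$. Proposition \ref{prop1} gives
$S(a)=S(b)+O(XK^{-1/3})$ for each $b$, and hence
$$S(a)=\frac1{\varphi(q)}\sum_{n\le X}\Lambda(n)\sum_be(bn/q)+O(XK^{-1/3}).$$
When $(n,q)=1$, the inner sum is the sum of the primitive $q$th roots of unity,
which is $\mu(q)$. The other $n$ have total weight
$\sum\Lambda(n)\le\sum_{p\mid q}\log X\ll(\log X)^2$. As $\psi(X)\ll X$, we
conclude that
\[
S(a)\ll\frac X{\varphi(q)}+(\log X)^2+XK^{-1/3}\ll XK^{-1/3}.\qedhere
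\]
\end{proof}

\section{Proofs of the theorems and the corollary}

To obtain uniformity in $d$, it suffices to prove each statement along an
arbitrary sequence of coprime pairs $c<d$ with $c\to\infty$. All limits below are
taken along such a sequence. Note that $g/N=1-1/c-1/d\to1$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix an integer $h\ge1$ and a real number $t\in(0,1]$. In lowest terms,
$h\bar d/c$ has denominator $q=c/(c,h)$. This tends to infinity, and eventually
$tN\ge tc^2\ge q^{5/3}$. So Proposition \ref{prop2} gives
\begin{equation}\label{eq5-1}
\sum_{n\le tN}\Lambda(n)e(hu_n)=o(N).
\end{equation}

Now fix an integer $J\ge1$, and let $I_j=\big((j-1)N/J,\,jN/J\big]$ for
$1\le j\le J$. By the prime number theorem and \eqref{eq5-1},
$$\sum_{n\in I_j}\Lambda(n)\sim\frac NJ,\qquad
\sum_{n\in I_j}\Lambda(n)e(hu_n)=o(N)\quad(h=1,2,\dots).$$
Weyl's criterion thus applies to the probability measure that places at each
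$u_n$ $(n\in I_j)$ a mass proportional to $\Lambda(n)$. It gives
$$\sum_{\substack{n\in I_j\\ u_n\le s}}\Lambda(n)=\frac{sN}J+o(N)
\qquad\text{for each fixed }s\in[0,1].$$
By \eqref{eq2-2}, an integer $n\in I_j$ is representable if $u_n\le(j-1)/J$, and
only if $u_n\le j/J$. Taking these two values of $s$ and summing over $j$, we get
$$\frac{J-1}{2J}N+o(N)\le\sum_{\substack{n\le N\\ n\text{ representable}}}\Lambda(n)
\le\frac{J+1}{2J}N+o(N).$$
Since $J$ is arbitrary,
\begin{equation}\label{eq5-2}
\sum_{\substack{n\le N\\ n\text{ representable}}}\Lambda(n)\sim\frac N2.
\end{equation}
The terms with $g<n\le N$ contribute at most $\psi(N)-\psi(g)=o(N)$, and so
$\psi_{c,d}\sim N/2\sim g/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\vartheta_{c,d}$ be the sum of $\log p$ over the representable primes
$p\le g$. Comparing term by term and using the prime number theorem, we have
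\begin{align*}
0\le\psi_{c,d}-\vartheta_{c,d}&\le\psi(g)-\vartheta(g)=o(g),\\
0\le\pi_{c,d}\log g-\vartheta_{c,d}&\le\pi(g)\log g-\vartheta(g)=o(g).
\end{align*}
Theorem \ref{thm2} therefore gives
$\pi_{c,d}\log g\sim g/2\sim\frac12\pi(g)\log g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $0\le y<c$, the congruence $n\equiv dy\pmod c$ means that $y=cu_n$. The sum in
question is thus the sum of $\Lambda(n)$ over the $n$ with $(n,c)=1$ and
$n\le Nu_n$. Equality here forces $d\mid n$. By \eqref{eq2-2}, the sum therefore
agrees with the sum of $\Lambda(n)$ over the non-representable $n\le N$, apart
from terms with $(n,cd)>1$, whose total is $O((\log N)^2)$. By \eqref{eq5-2} it
equals $\psi(N)-N/2+o(N)$, which is asymptotic to $g/2$.
\end{proof}

\end{document}
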